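# The critical exponent for the first p-eigenvalue of a conformally compact manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pérez-Ayala and Tyrrell proved that $\lambda_{1,p}\le (n/p)^p$ on asymptotically hyperbolic manifolds of dimension $n+1$. We show that on every such manifold there is a finite exponent $p_*$ such that equality holds exactly when $p\ge p_*$. No hypothesis on the interior or on the conformal infinity is needed, and the result extends to all conformally compact manifolds. We determine the asymptotics of the first eigenvalue of large balls below, at and above $p_*$. We also prove the optimal upper bound for $\lambda_{1,p}$ on complete manifolds with $\mathrm{Ric}\ge -n$ and two ends of infinite volume.

## 1. Introduction

Let $X^{n+1}$, $n\ge1$, be the interior of a compact connected manifold $\overline X$ with nonempty boundary $M$ and defining function $\rho$. A smooth metric $g$ on $X$ is *conformally compact* if $\bar g=\rho^2g$ extends to a $C^1$ metric on $\overline X$. Put $\kappa=\min_M|d\rho|_{\bar g}$. As in [PT], $g$ is *asymptotically hyperbolic* (AH) if $\bar g\in C^{3,\alpha}$ and $|d\rho|_{\bar g}=1$ on $M$. For $1\le p<\infty$ and a domain $\Omega\subseteq X$, set
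$$\lambda_{1,p}(\Omega)=\inf_{0\ne u\in C_c^\infty(\Omega)}\frac{\int|\nabla u|^p}{\int|u|^p}.$$
For $p=1$ this is the Cheeger constant. On a complete manifold one may take the infimum over all of $W^{1,p}$.

### Known results

* **Upper bounds.** The main theorem of [PT] is $\lambda_{1,p}(X)\le(n/p)^p$ for AH metrics. The case $p=2$ is due to Mazzeo [M]. Pérez-Ayala [P] extended it to $\lambda_{1,p}(X)\le (n\kappa/p)^p$ for conformally compact metrics.
* **Equality.** For AH Einstein metrics with conformal infinity of nonnegative Yamabe type, equality was proved by Lee [Lee] for $p=2$ and by Hijazi–Montiel–Raulot [HMR] for all $p$. In [HMR, P] the Einstein condition is relaxed to $\mathrm{Ric}\ge-n$ with an asymptotic condition. Equality can fail, even for hyperbolic manifolds [Su]. Jin–Yin [JY] study the limit of $p\lambda_{1,p}^{1/p}$ as $p\to\infty$.
* **Large balls.** Jin [J] found the three possible behaviours of $\lambda_{1,2}(B(o,R))$ on smoothly conformally compact Einstein manifolds with $n\ge3$. For general $p$ he proved the expansion in Theorem B(iii) below, for Einstein metrics with nonnegative Yamabe infinity.
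* **Ends.** If $n\ge2$, $\mathrm{Ric}\ge-n$, and there are two ends of infinite volume, then $\lambda_{1,2}\le n-1$ (X. Wang [W], Li–Wang [LW]). Sung–Wang [SW] showed that if $\mathrm{Ric}\ge -n$ and $\lambda_{1,p}=(n/p)^p$ with $p\le n^2/(2(n-1))$, then the manifold is connected at infinity or is an explicit warped product.

### New results

**Theorem A.** *For every conformally compact manifold $X^{n+1}$ there is a finite number $p_*=p_*(X)\ge1$ such that*
$$\lambda_{1,p}(X)=\Big(\frac{n\kappa}p\Big)^p\quad\text{for } p\ge p_*,\qquad \lambda_{1,p}(X)<\Big(\frac{n\kappa}p\Big)^p\quad\text{for }1\le p<p_*.$$
*For $1<p<p_*$ the infimum is attained in $W^{1,p}(X)$.*

In particular, the conclusion of Lee's theorem holds for all large $p$ with no Einstein, Ricci or Yamabe hypothesis. Theorem A also shows that the bound of [PT, Corollary 1.9] for a smooth connected asymptotically CMC submanifold is an equality for all large $p$.

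**Theorem B.** *Let $X^{n+1}$ be AH, let $o\in X$ and $p>1$, and put $A=\frac{2(p-1)}p\big(\frac np\big)^{p-2}\pi^2$. As $R\to\infty$ the following hold.*

*(i) If $p<p_*$, define $s>n/p$ by $s^{p-1}(n-(p-1)s)=\lambda_{1,p}(X)$. Then*
$$\lambda_{1,p}(B(o,R))-\lambda_{1,p}(X)\asymp e^{-(ps-n)R}.$$

*(ii) If $p=p_*$, then*
$$\lambda_{1,p}(B(o,R))=\Big(\frac np\Big)^p+\frac{A}{4R^2}+\frac{(p-2)A}{3n}\,\frac{\log R}{R^3}+O(R^{-3}).$$

*(iii) If $p>p_*$, then*
$$\lambda_{1,p}(B(o,R))=\Big(\frac np\Big)^p+\frac A{R^2}+O(R^{-3}).$$

*In cases (ii) and (iii), $\lambda_{1,p}(X)$ is not attained. Every number in $[1,\infty)$ is the critical exponent of some AH metric on the ball.*

Here $\asymp$ means that the ratio lies between two positive constants. Theorem B extends the large-ball asymptotics of [J] to all $p$ and all AH metrics. The logarithmic term has no counterpart at $p=2$.

For $n\ge2$ let $\mathcal F=(\mathbb R\times\mathcal H,\ dt^2+\cosh^2t\,g_{\mathcal H})$, where $\mathcal H$ is a closed hyperbolic $n$-manifold. This is an AH Einstein manifold with two ends. Its eigenvalues $\lambda_{1,p}(\mathcal F)$ do not depend on $\mathcal H$ (see §7). Put $P_n=p_*(\mathcal F)$.

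**Theorem C.** *Let $X^{n+1}$, $n\geq 2$, be any connected complete manifold with $\mathrm{Ric}\ge-n$ and at least two ends of infinite volume. Then $\lambda_{1,p}(X)\le\lambda_{1,p}(\mathcal F)$ for all $p>1$. Consequently, the implication*
$$\mathrm{Ric}\ge-n\ \text{ and }\ \lambda_{1,p}=(n/p)^p\quad\Longrightarrow\quad\text{at most one end of infinite volume}$$
*holds if and only if $p<P_n$. Moreover $P_n/2^n\to1$ as $n\to\infty$.*

Thus for ends of infinite volume the optimal range of $p$ is exponential in $n$, whereas the range in [SW] is linear.

**Methods and credit.** We use the classical Barta–Picone–Riccati method. The logarithmic correction in §2 and the link between a spectral gap and attainment are modelled on the theory of Hardy's inequality [BM, MMP, DPD]. Our resonances are a version of the ground states of Pinchover–Tintarev [PiT]. The main new tool is Lemma 5.2, which replaces the resolvent theory available when $p=2$.

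Nonnegative weak solutions of $-\Delta_pu=\lambda u^{p-1}$ satisfy the local Harnack inequality [Tr] and are $C^1$ [To]. We use these facts freely. Constants $c,C>0$ may depend on $X$ and $p$.

## 2. Proof of Theorem A

For $p>1$ let $p'=p/(p-1)$ and
$$\Phi(w)=\frac1p+\frac{|w|^{p'}}{p'}-w .$$
This function is convex and nonnegative, and vanishes only at $w=1$.

**Lemma 2.1.** *Let $h>0$. If a bounded vector field $W$ on $\Omega$ satisfies $\operatorname{div}W\ge h\big(\frac1p+\frac{|W|^{p'}}{p'}\big)$ in distributions, then $\lambda_{1,p}(\Omega)\ge(h/p)^p$. The hypothesis holds if $p\ge2$, $|W|\le1$ and*
$$\operatorname{div}W\ge h|W|+\frac hp(1-|W|)^2. \tag{2.1}$$

*Proof.* Testing with $|u|^p$ and using Young's inequality gives
$$h\int|u|^p\Big(\frac1p+\frac{|W|^{p'}}{p'}\Big)\le p\int|u|^{p-1}|\nabla u||W|\le h\int\Big(\frac1p\Big(\frac{p|\nabla u|}h\Big)^p+\frac{|u|^p|W|^{p'}}{p'}\Big).$$
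This proves the first claim. For $p\ge2$, $\Phi''$ is nonincreasing on $(0,1]$. By Taylor's formula at $1$, so is $\Phi(w)/(1-w)^2$. Hence $\Phi(w)\le(1-w)^2/p$ on $[0,1]$. ∎

Put $h=n\kappa$ and $t=-\log\rho$. Near $M$ let $\nu=\nabla t/|\nabla t|$. We have $|\nabla t|=|d\rho|_{\bar g}$. The formula $\operatorname{div}_gV=\operatorname{div}_{\bar g}V-(n+1)V(\rho)/\rho$ gives
$$\operatorname{div}\nu=n|d\rho|_{\bar g}+O(\rho)\ge h-Ce^{-t}. \tag{2.2}$$

**Step 1: the upper bound.** We include a short proof of this known bound. Let $\eta\in C^\infty(\overline X)$ be nonzero at a point of $M$ where $|d\rho|_{\bar g}=\kappa$, and let $u=\rho^s\eta$ with $s>n/p$. Then
$$|\nabla u|\le s|u||d\rho|_{\bar g}+\rho^{s+1}|d\eta|_{\bar g}.$$
As $s\downarrow n/p$, $\|u\|_p\to\infty$ while the last term stays bounded in $L^p$. Shrinking the support of $\eta$ gives $\lambda_{1,p}(X)\le(h/p)^p$.

**Step 2: equality for large $p$.** Fix a large $T\ge2$. On $\{t>T\}$ put $W=(1-1/t)\nu$. By (2.2),
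$$\operatorname{div}W-h|W|\ge |\nabla t|\,t^{-2}-Ce^{-t}\ge\frac\kappa2(1-|W|)^2 .$$
On the compact region $\{t\le T\}$, solve $\Delta\phi=1$ with zero boundary values. There put $W=\varepsilon e^{h^2\phi}\nabla\phi$, with $\varepsilon>0$ so small that $|W|\le\frac12$. Then
$$\operatorname{div}W-h|W|=\varepsilon e^{h^2\phi}\big(1+h^2|\nabla\phi|^2-h|\nabla\phi|\big)\ge\tfrac34\varepsilon e^{h^2\phi}.$$
Since $1-1/T\ge\frac12$, the component $\langle W,\nu\rangle$ jumps upward across $\{t=T\}$. The singular part of $\operatorname{div}W$ is therefore nonnegative. So
$$\operatorname{div}W\ge h|W|+c(1-|W|)^2\quad\text{on }X,$$
with $c>0$ independent of $p$. Lemma 2.1 gives equality for $p\ge\max(2,h/c)$.

**Step 3: the critical exponent.** The function $\Lambda(p)=p\lambda_{1,p}(X)^{1/p}$ is nondecreasing: for $q<p$, insert $|u|^{p/q}$ in the $q$-quotient and apply Hölder's inequality. It is upper semicontinuous, being an infimum of continuous functions. By Steps 1 and 2, $\{p:\Lambda(p)=h\}$ is a nonempty closed half-line $[p_*,\infty)$.

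**Step 4: attainment.** Let $1<p<p_*$ and $\lambda=\lambda_{1,p}(X)$, and choose $\lambda'$ with $\lambda<\lambda'<(h/p)^p$. By (2.2) and Lemma 2.1 with $W=\nu$, we have $\lambda_{1,p}(\{t>T\})\ge\lambda'$ for large $T$.

Given $\delta>0$, choose cutoffs with $\chi_1^p+\chi_2^p=1$ and $|\nabla\chi_i|\le\delta$, where $\chi_1$ has compact support and $\chi_2$ is supported in $\{t>T\}$. If $\|u\|_p=1$, Minkowski's inequality gives
$$\lambda+(\lambda'-\lambda)\|\chi_2u\|_p^p\le\sum_i\|\nabla(\chi_iu)\|_p^p\le(\|\nabla u\|_p+2\delta)^p .$$
So minimizing sequences are tight in $L^p$. Rellich's theorem and lower semicontinuity give a minimizer. ∎

## 3. Setting for Theorem B

In §§3–6, $X$ is AH and $p>1$. Near $M$ we use the normal form $g=r^{-2}(dr^2+g_r)$, $0<r\le r_0$, with $g_r$ of class $C^1$ up to $r=0$ [GL; PT, §2].

**We replace $g$ by $n^2g$** and put $t=n\log(r_0/r)$. Then $X$ is the union of a compact region $X_0$, on which we set $t=0$, and $[0,\infty)\times M$. Write $X_T=\{t\le T\}$, $\Sigma_t=\{t\}\times M$ and $\gamma=1/n$. The field $\nu=\partial_t$ is the unit normal of $\Sigma_t$. With $H=\operatorname{div}\nu$, and for covectors $\xi$ on $M$,
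$$|H-1|\le C_0e^{-\gamma t},\qquad |\xi|_{\Sigma_t}\le Ce^{-\gamma(t-s)}|\xi|_{\Sigma_s}\quad(t\ge s). \tag{3.1}$$

In the new metric put $\mu(\Omega)=p^p\lambda_{1,p}(\Omega)$ and $\mu=\mu(X)$. Eigenvalues of the original metric equal $(n/p)^p\mu(\Omega)$. Thus $\mu\le1$, with equality exactly when $p\ge p_*$. Balls of the original metric satisfy
$$X_{nR-C}\subset B(o,R)\subset X_{nR+C}. \tag{3.2}$$

All test functions $u$ below are nonnegative and locally $W^{1,p}$. Put $f=u^p$ and $Z=-p\nabla u/u$, with $Z=0$ where $u=0$. Then $\nabla f=-fZ$ and $f|Z|^p=p^p|\nabla u|^p$. Define
$$D(Z)=|Z|^p-1-p\langle Z-\nu,\nu\rangle\ge0,$$
$$m(t)=\int_{\Sigma_t}f,\qquad E(t)=\int_{\Sigma_t}fD(Z),\qquad G(t)=\int_{X_t}f(|Z|^p-1)+p\,m(t).$$

With $Y=Z-\nu$, strict convexity gives $D\asymp|Y|^2$ for $|Y|\le1$ and $D\asymp|Y|^p$ for $|Y|\ge1$. Hence
$$|Y|+|Y|^p\le C(\theta+D/\theta)\qquad(0<\theta\le1). \tag{3.3}$$
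The function $m$ is locally absolutely continuous, with $m'=\int_{\Sigma_t}f(H-\langle Z,\nu\rangle)$. Therefore, almost everywhere,
$$G'=E+p\int_{\Sigma_t}(H-1)f=E+O(e^{-\gamma t})\,m, \tag{3.4}$$
$$|m'|\le C(\theta+e^{-\gamma t})m+CE/\theta\qquad(0<\theta\le 1). \tag{3.5}$$
For $\varepsilon\in\mathbb R$ and a $C^1$ function $w(t)$, Young's inequality $|Z|^p-pw\langle Z,\nu\rangle\ge-(p-1)|w|^{p'}$ gives
$$\frac d{dt}\Big[\int_{X_t}f(|Z|^p-1-\varepsilon)+pwm\Big]\ge pm\Big[w'-\Phi(w)-\frac\varepsilon p-C_0e^{-\gamma t}|w|\Big]. \tag{3.6}$$

Put $C_1=4C_0/\gamma$. Fix $\delta\in(0,\frac12]$ such that $|\Phi'|\le\gamma/2$ on $[1-2\delta,1+2\delta]$, for $p$ and for all exponents close to $p$.

**Lemma 3.1.** *Let $\varepsilon\ge0$, $C_1e^{-\gamma T}\le\delta$ and $|\omega_0-1|\le\delta$. Suppose that*
$$\int_{X_T}f(|Z|^p-1-\varepsilon)+p(\omega_0-C_1e^{-\gamma T})\,m(T)\ge0$$
*for all $u\in W^{1,p}(X_T)$. Then $\mu(X_R)\ge1+\varepsilon$ whenever*
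$$R\le T+\int_{\omega_0}^{1+\delta}\frac{d\omega}{\Phi(\omega)+\varepsilon/p}.$$

*Proof.* We may assume $R\ge T$. Solve $\omega'=\Phi(\omega)+\varepsilon/p$ with $\omega(T)=\omega_0$. Then $|\omega-1|\le\delta$ on $[T,R]$. For $w=\omega-C_1e^{-\gamma t}\in[0,2]$,
$$w'-\Phi(w)-\varepsilon/p\ge\tfrac12\gamma C_1e^{-\gamma t}\ge C_0e^{-\gamma t}w .$$
Integrate (3.6) over $[T,R]$ for $u$ vanishing on $\Sigma_R$. ∎

Define $z\ge1$ by $\mu=pz^{p-1}-(p-1)z^p$, and put
$$\sigma=z-1,\qquad w_+=z^{p-1},\qquad k(t)=\exp(-C_0e^{-\gamma t}/\gamma).$$
Then $\Phi(w_+)=(1-\mu)/p$, $\Phi'(w_+)=\sigma$ and $k'=C_0e^{-\gamma t}k$. Let $\varpi_t$ be the normalized area measure of $\Sigma_t$. By (3.1), $\varpi_t=(1+O(e^{-\gamma t}))\varpi$ for a probability measure $\varpi$ on $M$.

**Lemma 3.2.** *Let $R\le\infty$, with $R=\infty$ if $\mu=1$. Let $u>0$ solve $-p^p\Delta_pu=\tilde\mu u^{p-1}$ on $\{t<R\}$, where $\tilde\mu\ge\mu$. For each $\ell>0$ there is $c_\ell>0$, independent of $u$ and $R$, such that*
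$$m(t)\ge c_\ell\, e^{-\sigma t}\exp\int_M\log f(0,\cdot)\,d\varpi\qquad(0\le t\le R-\ell).$$

*Proof.* The continuous field $W=|Z|^{p-2}Z$ satisfies, weakly,
$$\operatorname{div}W=\tilde\mu/p+|Z|^p/p'. \tag{3.7}$$
Let $y$, $b$ and $\bar H$ be the $\varpi_t$-averages of $\langle W,\nu\rangle$, $|Z|^p$ and $H$. The divergence theorem and Hölder's inequality give
$$y\ge0,\qquad y'+\bar Hy\ge\mu/p+b/p',\qquad b\ge y^{p'} .$$
So $x=ky\le y$ satisfies $x'\ge k(\Phi(y)-\Phi(w_+))$. Once $x>w_+$, it follows that
$$x'\ge k(0)\big(\Phi(x)-\Phi(w_+)\big)\ge k(0)\sigma(x-w_+).$$
The first inequality forces blow-up in finite time, and this time tends to $0$ as the initial value tends to $\infty$. If $R=\infty$, we conclude that $x\le w_+$. If $R<\infty$, we conclude that $x\le C_\ell$ on $[0,R-\ell]$, and the second inequality gives $\int_0^{R-\ell}(x-w_+)_+\le C_\ell$.

Since $w_+=\mu/p+z^p/p'$, in both cases
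$$\frac1{p'}\int_0^t(b-z^p)\le\int_0^t(y'+\bar Hy-w_+)\le C_\ell\qquad(t\le R-\ell).$$
In particular $\int_0^te^{-\gamma s}b\,ds\le C_\ell$. So we may replace $\varpi_s$ by $\varpi$ and obtain $\int_0^t\int_M(|Z|^p-z^p)\,d\varpi\,ds\le C_\ell$. By convexity,
$$-\partial_t\log f-z\le|Z|-z\le\frac{|Z|^p-z^p}{pz^{p-1}}.$$
Thus $\int\log f(t,\cdot)\,d\varpi\ge\int\log f(0,\cdot)\,d\varpi-zt-C_\ell$. Jensen's inequality and $|\Sigma_t|\asymp e^t$ finish the proof. ∎

If $p\ge p_*$, then $\sigma=0$. The absolute value of a minimizer would be a positive solution with $\inf m>0$, so it could not lie in $L^p$. This proves the non-attainment statement in Theorem B.

## 4. Proof of Theorem B(i)

Let $p<p_*$. Since $s=nz/p$, we have $n\sigma=ps-n$. By (3.2) it suffices to prove $\mu(X_R)-\mu\asymp e^{-\sigma R}$. Let $\varphi>0$ be a minimizer from Theorem A.

**Upper bound.** Take $u=\varphi$. By (3.7), $\operatorname{div}(fW)=f(\mu-|Z|^p)/p$. Hence
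$$\mathcal T(t):=\int_{X\setminus X_t}f(|Z|^p-\mu)=-\int_{X_t}f(|Z|^p-\mu)=p\int_{\Sigma_t}f\langle W,\nu\rangle .$$
Apply (3.6) with $\varepsilon=\mu-1$ and $w=w_+k$. For large $t$ we have $1\le w\le w_+$, so $pw_+km-\mathcal T$ is nondecreasing. Its limit is $0$, because $\varphi\in W^{1,p}(X)$. Therefore $a:=\mathcal T/(pm)\ge w_+k$ for large $t$.

Hölder's inequality gives $\int_{\Sigma_t}f|Z|^p\ge a^{p'}m$, and so
$$-\frac{\mathcal T'}{\mathcal T}\ge\frac{a^{p'}-\mu}{pa}\ge\sigma-Ce^{-\gamma t}.$$
Here the middle expression is increasing in $a$ and equals $\sigma$ at $a=w_+$. Thus $\mathcal T$ and $m$ are $O(e^{-\sigma t})$, and hence so is $\int_{X\setminus X_t}(\varphi^p+|\nabla\varphi|^p)$. Cutting $\varphi$ off on $[R-1,R]$ gives $\mu(X_R)-\mu\le Ce^{-\sigma R}$.

**Lower bound.** Let $V$ be the field $W$ associated with $\varphi$. It is bounded: on a complete manifold with Ricci curvature bounded below, a positive solution of $-\Delta_p\varphi=\lambda_{1,p}\varphi^{p-1}$ has bounded $|\nabla\log\varphi|$ [SW, Theorem 1.1].

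Let $u=u_R$ be the first Dirichlet eigenfunction of $X_R$, with $\int f=1$. Testing (3.7) for $V$ against $f$ gives
$$\mu(X_R)-\mu=\int f\big(|Z|^p-p\langle V,Z\rangle+(p-1)|V|^{p'}\big).$$
The integrand is nonnegative and is at least $f(\frac12|Z|^p-C)$. On the layer $R-\ell<t<R$, the one-dimensional Poincaré inequality gives $\int f|Z|^p\ge c\ell^{-p}\int f$. So for a small fixed $\ell$,
$$\mu(X_R)-\mu\ge\int_{R-\ell}^{R-\ell/2}m .$$
By the tightness proved in §2, a fixed compact set carries half the mass of $u_R$ for all large $R$. Harnack's inequality then gives $u_R\ge c$ on $\Sigma_0$. By Lemma 3.2 the last integral is at least $ce^{-\sigma R}$. ∎

## 5. Resonances

In §§5–6 we assume $p\ge p_*$, that is, $\mu=1$. Write $Q(v)=\int_X(p^p|\nabla v|^p-v^p)$. Then $Q\ge0$ on $W^{1,p}(X)$.

**Lemma 5.1.** *Suppose that $u$ is defined on $X$, with $\sup m<\infty$ and $\int_0^\infty E<\infty$.*

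*(a) Let $\chi\ge0$ be nonincreasing, with $\chi(0)=1$, $\chi^{1/p}$ Lipschitz and $v=\chi(t)^{1/p}u\in W^{1,p}(X)$. Put $\zeta=-\chi'/\chi$ (zero where $\chi=0$) and $d(\zeta)=|1+\zeta|^p-1-p\zeta$. For any function $\theta(t)\in(0,1]$,*
$$Q(v)\le G(0)+\int_0^\infty\chi\Big[G'+d(\zeta)m+C\zeta(1+\zeta)^{p-1}\Big(\theta m+\frac E\theta\Big)\Big]dt .$$

*(b) The limit $G(\infty)$ exists and is nonnegative.*

*Proof.* (a) Let $F=|\cdot|^p$ and $Y=Z-\nu$. Then
$$D(Z+\zeta\nu)-D(Z)-d(\zeta)=\int_0^\zeta\big\langle\nabla F(Y+(1+s)\nu)-\nabla F((1+s)\nu),\nu\big\rangle\,ds .$$
Considering $|Y|\le\frac12$ and $|Y|\ge\frac12$ separately, this is at most $C\zeta(1+\zeta)^{p-1}(|Y|+|Y|^p)$.

The field associated with $v$ is $Z+\zeta\nu$. Since $\liminf_{t\to\infty}\int_{\Sigma_t}v^p=0$, integrating (3.4) for $v$ gives
$$Q(v)=G(0)+\int_0^\infty\chi\int_{\Sigma_t}f\big(D(Z+\zeta\nu)+p(H-1)\big)\,dt.$$
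Now apply (3.3).

(b) By (3.4), $G'$ is integrable. Take $\chi=e^{-\zeta t}$ and $\theta=\sqrt\zeta$, with a constant $\zeta\downarrow0$. This is admissible because $\int_{\Sigma_t}f|Z|^p\le C(m+E)$. Since $d(\zeta)=O(\zeta^2)$, the right side in (a) tends to $G(\infty)$. The left side is nonnegative. ∎

The next lemma localizes (b) with an exponentially small error.

**Lemma 5.2.** *There are $\beta\in(0,\gamma/2]$ and $C$ with the following property. Let $T\ge1$ and $u\in W^{1,p}(X_T)$. Put $N=\int_{X_T}e^{-\beta t}f$ and $\Gamma=\max(G(T),0)$. Then for $0\le t\le T$:*

*(a) $-CNe^{-\beta t}\le G(t)\le G(T)+CNe^{-\beta t}$, and $\int_t^TE\le\Gamma+CNe^{-\beta t}$;*

*(b) $m(t)\le C(N+\Gamma)e^{\beta t/2}$;*

*(c) $|m(t)-m(T)|\le C(Ne^{-\beta t/2}+\Gamma e^{\beta T/2})$.*

*Proof.* For almost every $s$, the restriction of $u$ to $\Sigma_s$ lies in $W^{1,p}(\Sigma_s)$. Define $\tilde u=u$ on $X_s$ and $\tilde u(t,y)=e^{-(t-s)/p}u(s,y)$ for $t>s$. By (3.1), for $t>s$ the measure $\tilde f\,d\mathrm{vol}_{\Sigma_t}$ is at most $Cf\,d\mathrm{vol}_{\Sigma_s}$. Also $\tilde Z-\nu$ is tangential, with
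$$|\tilde Z-\nu|(t,y)\le Ce^{-\gamma(t-s)}|Z-\nu|(s,y).$$
Hence $\tilde m(t)\le Cm(s)$ and $\tilde E(t)\le Ce^{-\gamma(t-s)}E(s)$. Lemma 5.1(b) and (3.4) give
$$0\le G(s)+C_2E(s)+Ce^{-\gamma s}m(s).$$
Enlarge $C_2$ so that $\beta=1/C_2\le\gamma/2$. Using (3.4) again, we get $G'+\beta G\ge-Ce^{-\gamma s}m$. Therefore
$$e^{\beta t}G(t)\ge G(0)-C\int_0^te^{-\beta s}m\,ds\ge-CN .$$
Integrating (3.4) also gives $G(T)-G(t)\ge\int_t^TE-CNe^{-\beta t}$. Together these prove (a).

For (b), use (3.5) with a small constant $\theta$. Apply Gronwall's inequality from a point $t_0\in[0,1]$ where $m(t_0)\le CN$, noting that $\int_0^TE\le\Gamma+CN$.

For (c), take $\theta=e^{-\beta t/2}$ in (3.5):
$$|m'|\le Ce^{-\beta t/2}m+Ce^{\beta t/2}E .$$
By (a) and integration by parts, $\int_t^Te^{\beta s/2}E\,ds\le\Gamma e^{\beta T/2}+CNe^{-\beta t/2}$. Gronwall's inequality gives $\sup m\le C(N+\Gamma e^{\beta T/2})$. Integrating $|m'|$ over $[t,T]$ proves (c). ∎

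A *resonance* is a nonzero function $0\le\varphi\in W^{1,p}_{\rm loc}(X)$ with $\int_Xe^{-\beta t}\varphi^p<\infty$ and $\limsup_{t\to\infty}G(t)\le0$.

**Lemma 5.3.** *(a) A resonance is positive and $C^1$, and satisfies*
$$|G(t)|+\int_t^\infty E\le Ce^{-\beta t},\qquad m(t)=m_\infty+O(e^{-\beta t/2}),\qquad\inf m>0 .$$

*(b) Let $T_j\to\infty$ and $u_j\in W^{1,p}(X_{T_j})$, with $N_j=1$ and $\Gamma_j\to0$. Then a subsequence converges weakly in $W^{1,p}_{\rm loc}$ to a resonance, and $m_j(t)\to m(t)$ for each $t$.*

*Proof.* (a) Letting $T\to\infty$ in Lemma 5.2(a) gives the first estimate. Lemma 5.2(c) then gives the second. In particular $G(\infty)=0$. By Lemma 5.1(b), replacing $\varphi$ by $|\varphi+\psi|$ with $\psi\in C_c^\infty$ cannot decrease $G(\infty)$. Hence $\varphi$ solves $-p^p\Delta_p\varphi=\varphi^{p-1}$. It is therefore positive and $C^1$, and Lemma 3.2 gives $\inf m>0$.

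(b) By Lemma 5.2(a), $G_j(t)\le\Gamma_j+Ce^{-\beta t}$. So $u_j$ is bounded in each $W^{1,p}(X_t)$. Pass to a weakly convergent subsequence. Compactness of the Sobolev and trace embeddings, with lower semicontinuity, gives $m_j(t)\to m(t)$ and $G(t)\le Ce^{-\beta t}$. Lemma 5.2(b) and dominated convergence give $\int_X e^{-\beta t}f=1$. ∎

**Proposition 5.4.** *A resonance exists if and only if $p=p_*$. If $p>p_*$, there are $T$ and $\varepsilon_0>0$ such that $C_1e^{-\gamma T}\le\delta$ and*
$$p^p\int_{X_T}|\nabla u|^p+p(1-2C_1e^{-\gamma T})\int_{\Sigma_T}u^p\ge(1+\varepsilon_0)\int_{X_T}u^p \tag{5.1}$$
*for all $0\le u\in W^{1,p}(X_T)$.*

*Proof.* First suppose that $\varphi$ is a resonance and $p>p_*$. Choose $q\in(p_*,p)$. For the exponent $q$, the function $\varphi^{p/q}$ has the same $f$, $Z$ and $m$. Its function $G_q$ satisfies
$$\frac{G_q(t)}q=\frac{G(t)}p-\int_{X_t}f\Big(\frac{|Z|^p-1}p-\frac{|Z|^q-1}q\Big).$$
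The expression in parentheses is nonnegative and vanishes only when $|Z|=1$. Since $m$ is bounded, Lemma 5.2(a) for $q$ gives $\liminf G_q\ge0$. As $G(\infty)=0$, this forces $|Z|\equiv1$. But then $G=pm$, which contradicts $\inf m>0$.

Now suppose that no resonance exists. We prove (5.1) and deduce $p>p_*$. By Lemma 5.3(b) there is $\eta>0$ such that $G(T)\ge2\eta N$ for all large $T$ and all $u$. Lemma 5.2(b) then gives $m(T)\le Ce^{\beta T/2}G(T)$. For a large fixed $T$ it follows that
$$G(T)-2pC_1e^{-\gamma T}m(T)\ge\tfrac12G(T)\ge\eta e^{-\beta T}\int_{X_T}f .$$
This is (5.1).

We claim that (5.1), with $\varepsilon_0$ replaced by $0$, holds for all exponents $q<p$ close to $p$. Otherwise there are $q_j\uparrow p$ and functions $u_j$ with $\|u_j\|_{q_j}=1$ for which the left side is less than $1$. The boundary coefficient is nonnegative, so a subsequence converges weakly in $W^{1,s}(X_T)$ for every $1<s<p$. Taking $s$ close to $p$, it converges strongly in $L^p(X_T)$ and in $L^p(\Sigma_T)$. The limit $u$ has $\|u\|_p=1$, and
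$$\|\nabla u\|_s\le|X_T|^{1/s-1/p}\liminf_j\|\nabla u_j\|_{q_j}.$$
Letting $s\uparrow p$ shows that $u\in W^{1,p}(X_T)$ and that $u$ violates (5.1). This proves the claim.

Apply Lemma 3.1 for such a $q$, with $\varepsilon=0$ and $\omega_0=1-C_1e^{-\gamma T}$. The integral in that lemma diverges, so $q\ge p_*$. Hence $p>p_*$. ∎

**Every critical exponent occurs.** Hyperbolic space has $p_*=1$, by Lemma 2.1 applied to the gradient of a Busemann function. Fix $p>1$ and a nonzero $0\le\psi\in C_c^\infty(\mathbb H^{n+1})$. Put $g_s=e^{2s\psi}g_{\mathbb H}$, and choose $X_0$ to contain $\operatorname{supp}\psi$.

The eigenvalue $\lambda_{1,p}(g_s)$ is continuous in $s$ and tends to $0$ as $s\to\infty$. So there is a largest $s_0\ge0$ with $p\ge p_*(g_{s_0})$. If this inequality were strict, (5.1) would hold for $g_{s_0}$. It would then hold with $\varepsilon_0=0$ for all nearby $s$. Lemma 3.1 would give $p\ge p_*(g_s)$ for these $s$, contradicting maximality. Thus $p_*(g_{s_0})=p$.

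## 6. Proof of Theorem B(ii) and (iii)

For small $\varepsilon>0$ define
$$\tau(\varepsilon)=\int_I\frac{d\omega}{\Phi(\omega)+\varepsilon/p},\qquad I=\begin{cases}\mathbb R&\text{if }p>p_*,\\ [1,\infty)&\text{if }p=p_*.\end{cases}$$
We shall prove
$$\mu(X_{\tau(\varepsilon)-C})\ge1+\varepsilon,\qquad\mu(X_{\tau(\varepsilon)})\le1+\varepsilon+C\varepsilon^{3/2}. \tag{6.1}$$
The part of $\tau(\varepsilon)$ coming from outside any fixed neighbourhood of $\omega=1$ is $O(1)$.

### Lower bounds

If $p>p_*$, use (5.1) and Lemma 3.1 with the fixed value $\omega_0=1-C_1e^{-\gamma T}<1$.

Let $p=p_*$. We claim that there is $K$ such that, for all large $T$ and all $u$,
$$G(T)\ge e^{-\beta T}\Big(\int_{X_T}f-(T+K)\,m(T)\Big). \tag{6.2}$$
Otherwise (6.2) fails for some $u_j$ with $N_j=1$, where $T_j\to\infty$ and $K_j\to\infty$. By Lemma 5.2(c),
$$\int_{X_{T_j}}f_j\le T_jm_j(T_j)+C+CT_je^{\beta T_j/2}\Gamma_j .$$
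Hence
$$G_j(T_j)+K_je^{-\beta T_j}m_j(T_j)\le Ce^{-\beta T_j}+CT_je^{-\beta T_j/2}\Gamma_j .$$
For large $j$ this gives $\Gamma_j\le Ce^{-\beta T_j}$. Since also $G_j(T_j)\ge-Ce^{-\beta T_j}$, we get $m_j(T_j)\le C/K_j\to0$. By Lemmas 5.3(b) and 5.2(c), there is a resonance with $m(t)\le Ce^{-\beta t/2}$. This contradicts Lemma 5.3(a) and proves (6.2).

Given $\varepsilon$, choose $T$ with $e^{-\beta T}=\varepsilon$. Since $e^{-\gamma T}\le\varepsilon$, (6.2) gives the hypothesis of Lemma 3.1 with
$$\omega_0=1+\varepsilon(T+K+pC_1)/p .$$
Finally $\int_1^{\omega_0}(\Phi+\varepsilon/p)^{-1}d\omega\le T+K+pC_1$. So Lemma 3.1 gives the first inequality in (6.1).

### Upper bounds

Write $\tau=\tau(\varepsilon)$. Let $\omega(t)$ be the solution of $\omega'=\Phi(\omega)+\varepsilon/p$ that runs through $I$ as $t$ runs from $0$ to $\tau$. Put
$$\chi=\frac{\varepsilon}{p\Phi(\omega)+\varepsilon},\qquad\zeta=-\frac{\chi'}\chi=\Phi'(\omega),$$
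and let $\chi=\zeta=0$ for $t\ge\tau$. Since $\chi|\zeta|^p$ is bounded, $\chi^{1/p}$ is Lipschitz. Direct differentiation gives
$$\big(p(\omega-1)\chi\big)'=\chi\big(\varepsilon-d(\zeta)\big).$$
The function $(\omega-1)\chi$ vanishes at both ends of $I$. Therefore
$$\int_0^\tau\chi\,(d(\zeta)-\varepsilon)\,dt=0,\qquad\int_0^\tau\chi\,dt=\int_I\frac{p\varepsilon\,d\omega}{(p\Phi+\varepsilon)^2}\ge c\,\varepsilon^{-1/2}. \tag{6.3}$$
Put $\eta=\beta/4$, and fix $\delta'\in(0,\frac12)$ with $|\Phi'|\le\eta$ on $[1-\delta',1+\delta']$.

*Case $p>p_*$.* We have
$$\chi(1+|\zeta|)^p\le C\varepsilon e^{\eta t}.$$
Indeed, the left side is $O(\varepsilon)$ where $|\omega-1|\ge\delta'$, and $|(\log\chi)'|\le\eta$ on the remaining interval.

Let $v^p=e^{-t}\chi(t)$ for $0<t<\tau$, and $v=0$ elsewhere. Note that $e^{-t}|\Sigma_t|$ is a positive constant up to $O(e^{-\gamma t})$. Integrating (3.4) for $v$ and using (6.3) gives
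$$Q(v)-\varepsilon\int v^p\le C\int_0^\tau e^{-\gamma t}\chi(1+|\zeta|)^p\,dt\le C\varepsilon .$$

*Case $p=p_*$.* Here $\zeta\ge0$, and we have
$$(1-\chi)+\chi\zeta(1+\zeta)^{p-1}\le C\varepsilon e^{\eta t}\qquad(t\ge0). \tag{6.4}$$
To see this, note that while $\omega\le1+\delta'$ we have $(\log\omega')'=\zeta\le\eta$, with $\omega'(0)=\varepsilon/p$. So $\omega-1$, $\zeta$ and $1-\chi$ are all $O(\varepsilon e^{\eta t})$ on this interval. Afterwards $\varepsilon e^{\eta t}\ge c$, and the left side of (6.4) is bounded.

Let $v=\chi^{1/p}\varphi$, where $\varphi$ is a resonance. Apply Lemma 5.1(a) with $\theta=e^{-\beta t/2}$. Using $G(\infty)=0$, (6.3) and (6.4), we obtain
$$\begin{aligned}Q(v)-\varepsilon\int v^p\le{}&\int_0^\infty(1-\chi)|G'|+\int_0^\infty\chi\,(d(\zeta)-\varepsilon)(m-m_\infty)\\&+C\varepsilon\int_0^\infty\big(e^{-\beta t/4}m+e^{3\beta t/4}E\big).\end{aligned}$$
Each term is $O(\varepsilon)$, by (6.4), Lemma 5.3(a) and the bound $d(\zeta)\le C\zeta(1+\zeta)^{p-1}$.

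In both cases $\int v^p\ge c\,\varepsilon^{-1/2}$ by (6.3). This completes the proof of (6.1).

### Evaluation of τ

Taylor's formula gives $p\Phi(1+x)=\frac{p'}2x^2\big(1+\frac{p'-2}3x+O(x^2)\big)$. Near $x=0$ change variables by $p\Phi=\frac{p'}2y^2$, with $y$ of the same sign as $x$. Then
$$\frac{d\omega}{\Phi+\varepsilon/p}=2(p-1)\,\frac{1-\frac{p'-2}3y+O(y^2)}{y^2+2\varepsilon/p'}\,dy .$$
Since $(p-1)(p'-2)=2-p$, integration gives
$$\tau(\varepsilon)=\begin{cases}\pi\sqrt{2p(p-1)/\varepsilon}+O(1),&p>p_*,\\[3pt] \frac\pi2\sqrt{2p(p-1)/\varepsilon}+\frac{p-2}3\log\frac1\varepsilon+O(1),&p=p_*.\end{cases}$$
Solving $\tau(\varepsilon)=R+O(1)$ for $\varepsilon$ and using (6.1), we find
$$\mu(X_R)=1+O(R^{-3})+\begin{cases}\dfrac{2p(p-1)\pi^2}{R^2},&p>p_*,\\[8pt] \dfrac{p(p-1)\pi^2}{2R^2}\Big(1+\dfrac{4(p-2)}3\dfrac{\log R}R\Big),&p=p_*.\end{cases}$$
Replace $R$ by $nR+O(1)$ as in (3.2), and multiply by $(n/p)^p$. Theorem B follows. ∎

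## 7. Proof of Theorem C

We return to the original normalization of the metric. Let
$$\ell_R=\inf_{\psi(R)=0}\frac{\int_0^R|\psi'|^p\cosh^nt\,dt}{\int_0^R|\psi|^p\cosh^nt\,dt}.$$
Then $\lambda_{1,p}(\mathcal F)=\lim_{R\to\infty}\ell_R$. One inequality follows by testing with even functions of $t$, and the other by discarding derivatives along $\mathcal H$.

A nonnegative minimizer $\psi$ for $\ell_R$ has $\psi'(0)=0$ and is nonincreasing, by its Euler–Lagrange equation. Integration by parts gives
$$\int_0^s(|\psi'|^p-\ell_R\psi^p)\cosh^nt\,dt=\big(\psi|\psi'|^{p-2}\psi'\big)(s)\cosh^ns\le0\qquad(0\le s\le R). \tag{7.1}$$

Let $X$ be as in the theorem. We may assume $\lambda=\lambda_{1,p}(X)>0$.

**Step 1: the Cheeger constant is positive.** We follow Ledoux's argument [Led]. Under $\mathrm{Ric}\ge-n$, the heat operator $e^\Delta$ satisfies [Led, BGL]
$$\|v-e^\Delta v\|_1+\|\nabla e^\Delta v\|_1\le C\|\nabla v\|_1,\qquad\|\nabla e^\Delta v\|_\infty\le C\|v\|_\infty .$$
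For $v\in C_c^\infty$ with $0\le v\le1$, interpolation gives
$$\|v\|_p\le\|v-e^\Delta v\|_p+\lambda^{-1/p}\|\nabla e^\Delta v\|_p\le C\|\nabla v\|_1^{1/p}.$$
Approximating indicator functions shows that $h_0=\lambda_{1,1}(X)>0$. By completeness, $h_0\|v\|_1\le|Dv|(X)$ for all $v\in BV(X)$.

**Step 2: a minimal hypersurface of finite area.** Choose an open set $U_0$ with compact smooth boundary such that $U_0$ and its complement both have infinite volume. Minimize perimeter among sets $U$ with $|U\triangle U_0|<\infty$. By Step 1,
$$h_0|U\triangle U_0|\le\operatorname{Per}(U)+\operatorname{Per}(U_0).$$
So an $L^1_{\rm loc}$ limit $U$ of a minimizing sequence stays in this class, and it is a minimizer by lower semicontinuity. Both $U$ and its complement have infinite volume. Hence the support $\Sigma$ of its perimeter measure is nonempty.

We use standard regularity for perimeter minimizers [Si]. The closed set $\Sigma$ has zero volume, and its regular part is a smooth minimal hypersurface of area $\operatorname{Per}(U)<\infty$. A point at which a tangent cone lies in a half-space is regular. In particular, as Gromov observed, every point of $\Sigma$ nearest to a point outside $\Sigma$ is regular.

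**Step 3: comparison.** Let $d=\operatorname{dist}(\cdot,\Sigma)$. By the Heintze–Karcher comparison [HK], along each minimizing normal geodesic from the regular part, the Jacobian of the normal exponential map divided by $\cosh^nt$ is nonincreasing. Extend it by zero beyond the cut time and integrate over unit normals. This gives a nonincreasing function $\theta$, with $0\le\theta\le2\operatorname{Per}(U)$, such that
$$\int_X\phi(d)=\int_0^\infty\phi(t)\,\theta(t)\cosh^nt\,dt$$
for all Borel functions $\phi\ge0$.

Extend $\psi$ by zero beyond $R$. Then $u=\psi(d)$ is a nonzero element of $W^{1,p}(X)$. The function $\theta$ is a positive superposition of indicators of intervals $[0,s]$. So (7.1) gives $\int_X(|\nabla u|^p-\ell_Ru^p)\le0$. Letting $R\to\infty$ proves $\lambda_{1,p}(X)\le\lambda_{1,p}(\mathcal F)$.

For $p<P_n$ the right side is less than $(n/p)^p$, so the implication in Theorem C holds. For $p\ge P_n$, the manifold $\mathcal F$ is a counterexample.

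**Step 4: the size of $P_n$.** Put $J(t)=(1+e^{-2t})^n$ and
$$S=n\int_0^\infty(J-1)\,dt=\frac n2\sum_{j=1}^n\frac1j\binom nj=(1+o(1))2^n .$$
The last equality holds because the binomial distribution concentrates at $j\sim n/2$.

Let $y(t)=\frac nS\int_0^t(J-1)$ and $w=y/J\in[0,1]$. Extend $w$ as an odd function and put $W=w\,\partial_t$ on $\mathcal F$. Since $\int_t^\infty(J-1)\le\frac12(J-1)$, for $t\ge0$ we have
$$J(\operatorname{div}W-nw)=\frac nS(J-1),\qquad J(1-w)^2\le J-y\le\Big(1+\frac n{2S}\Big)(J-1).$$
Thus (2.1) holds with $h=n$ whenever $p\ge S+n/2$. Hence $P_n\le S+n/2$.

For the lower bound, rescale the metric as in §3 and let $t$ be the distance from $\{0\}\times\mathcal H$. Up to a constant factor, $|\Sigma_t|=e^tJ(t/n)$. Also $J(t/n)\ge2^ne^{-t}$. For $p>n$, take the radial function with $f(0)=1$, $Z=(1-n/p)\nu$ for $t<n$, and $Z=\nu$ for $t>n$. Up to the same factor,
$$G(\infty)\le-2^n(1-e^{-n})^2+p\,e^{n^2/p}.$$
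For fixed $0<\eta<1$ and $p=(1-\eta)2^n$, this is negative when $n$ is large. Lemma 5.1(b) then forces $p<P_n$. Hence $P_n/2^n\to1$. ∎

## References

[BGL] D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.

[BM] H. Brezis, M. Marcus, Hardy's inequalities revisited, *Ann. Scuola Norm. Sup. Pisa* 25 (1997).

[DPD] U. Das, Y. Pinchover, B. Devyver, On existence of minimizers for weighted $L^p$-Hardy inequalities on $C^{1,\gamma}$-domains with compact boundary, arXiv:2303.03527.

[GL] C. R. Graham, J. M. Lee, Einstein metrics with prescribed conformal infinity on the ball, *Adv. Math.* 87 (1991).

[HK] E. Heintze, H. Karcher, A general comparison theorem with applications to volume estimates for submanifolds, *Ann. Sci. École Norm. Sup.* 11 (1978).

[HMR] O. Hijazi, S. Montiel, S. Raulot, The Cheeger constant of an asymptotically locally hyperbolic manifold and the Yamabe type of its conformal infinity, *Comm. Math. Phys.* 374 (2020).

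[J] X. Jin, Dirichlet eigenvalue asymptotics on conformally compact Einstein manifolds, arXiv:2610.28995.

[JY] X. Jin, J. Yin, Large $p$-capacitary invariants, entropy, and geometric rank, arXiv:2604.14600.

[Led] M. Ledoux, A simple analytic proof of an inequality by P. Buser, *Proc. Amer. Math. Soc.* 121 (1994).

[Lee] J. M. Lee, The spectrum of an asymptotically hyperbolic Einstein manifold, *Comm. Anal. Geom.* 3 (1995).

[LW] P. Li, J. Wang, Complete manifolds with positive spectrum, *J. Differential Geom.* 58 (2001).

[M] R. Mazzeo, Unique continuation at infinity and embedded eigenvalues for asymptotically hyperbolic manifolds, *Amer. J. Math.* 113 (1991).

[MMP] M. Marcus, V. Mizel, Y. Pinchover, On the best constant for Hardy's inequality in $\mathbb R^n$, *Trans. Amer. Math. Soc.* 350 (1998).

[P] S. Pérez-Ayala, Sharp spectral bounds for the $p$-Laplacian and polyharmonic operators on asymptotically hyperbolic manifolds, arXiv:2604.25144.

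[PiT] Y. Pinchover, K. Tintarev, Ground state alternative for $p$-Laplacian with potential term, *Calc. Var. PDE* 28 (2007).

[PT] S. Pérez-Ayala, A. J. Tyrrell, First eigenvalue estimates for asymptotically hyperbolic manifolds and their submanifolds, arXiv:2404.07365.

[Si] L. Simon, *Lectures on Geometric Measure Theory*, Australian National University, 1983.

[Su] D. Sullivan, Related aspects of positivity in Riemannian geometry, *J. Differential Geom.* 25 (1987).

[SW] C.-J. A. Sung, J. Wang, Sharp gradient estimate and spectral rigidity for $p$-Laplacian, *Math. Res. Lett.* 21 (2014).

[To] P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, *J. Differential Equations* 51 (1984).

[Tr] N. Trudinger, On Harnack type inequalities and their application to quasilinear elliptic equations, *Comm. Pure Appl. Math.* 20 (1967).

[W] X. Wang, On conformally compact Einstein manifolds, *Math. Res. Lett.* 8 (2001).
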